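\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}

\title{Smooth First-Passage Densities for Stationary Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first-passage problem for stationary Gaussian processes goes back to \citet{Rice1945} and \citet{Slepian1962}. The density has classical representations when the paths are differentiable or locally Brownian, but its smoothness has, to our knowledge, remained open outside special cases. We prove that if the covariance has an elliptic singularity at the origin and is smooth on \((0,T_0)\), then the first-passage time across any smooth boundary has a \(C^\infty\) density on \((0,T_0)\). The paths may have an arbitrarily small H\"older exponent, and the range \((0,T_0)\) cannot be enlarged in general. The result covers the Mat\'ern, powered exponential and generalized Cauchy families. For constant boundaries we also treat squared exponential and band-limited covariances. It follows that Rice's zero-crossing interval has a smooth density. The main tool is a dimension-free bound on covariance derivatives, of every order, of the Gaussian measure of a polyhedron.
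\end{abstract}

\section{Introduction and Main Results}\label{sec:intro}

Let \((X_t)_{t\in\R}\) be a centered stationary Gaussian process with continuous paths and covariance
\[
r(t)=\E[X_0X_t]=\int e^{i\xi t}\mu(d\xi),\qquad r(0)=1.
\]
For an open interval \(I\), possibly unbounded, and a continuous function \(g\), define
\[
\tau=\inf\{t\geq0:X_t-g(t)\notin I\},
\qquad
F(T)=\PP(\tau>T).
\]
The choice \(I=(-\infty,0)\) gives the first passage across the boundary \(g\). The first assumption below is always in force, and the other two are alternatives.

\begin{assumption}[H\"older covariance]\label{assu:holder}
There exists \(\alpha\in(0,1]\) such that \(\int|\xi|^\alpha\mu(d\xi)<\infty\).
\end{assumption}

\begin{assumption}[Elliptic singularity]\label{assu:elliptic}
There exist \(T_0\in(0,\infty]\) and an even, smooth, integrable function \(f:\R\to(0,\infty)\) such that
\[
|\xi^kf^{(k)}(\xi)|\leq C_kf(\xi),\qquad k\geq1,\quad \xi\in\R,
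\]
and \(h(t):=r(t)-\int e^{i\xi t}f(\xi)d\xi\) is \(C^\infty\) on \((-T_0,T_0)\).
\end{assumption}

\begin{assumption}[Regular spectrum]\label{assu:spectrum}
The measure \(\mu\) is a finite sum of symmetric nonnegative measures \(\mu'\), each of one of the following types.
\begin{enumerate}[label=(\alph*)]
\item \(\mu'\) has a density \(f\) that is smooth on \(\R\setminus\{0\}\) and satisfies \(|\xi^kf^{(k)}|\leq C_{k,\varepsilon}(f+f^{1-\varepsilon})\) for all \(k\geq1\) and \(\varepsilon\in(0,1)\).
\item \(\mu'\) is supported on \(J\cup(-J)\) for a compact interval \(J\) of positive length, and there are \(c,q>0\) such that \(\mu'(J')\geq c|J'|^q\) for every subinterval \(J'\subseteq J\).
\end{enumerate}
Under this assumption we put \(T_0=\infty\).
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{assu:holder} hold. Suppose that either
\begin{enumerate}[label=(\roman*)]
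\item Assumption~\ref{assu:elliptic} holds and \(g\in C^\infty([0,T_0))\), or
\item Assumption~\ref{assu:spectrum} holds and \(g\) is constant.
\end{enumerate}
Then \(F\in C^\infty((0,T_0))\). In particular, the law of \(\tau\) has the infinitely differentiable density \(-F'\) on \((0,T_0)\).
\end{theorem}

For a level \(u\) and a Borel set \(A\subseteq(0,\infty)\), let \(\mathfrak n_u(A)\) be the expected number of bounded components of \(\{t:X_t<u\}\) with left endpoint in \([0,1)\) and length in \(A\). If \(\int\xi^2\mu(d\xi)<\infty\), then \(\mathfrak n_u\) is finite by Rice's formula. In that case the normalized measure \(\mathfrak n_0\) is the law of the interval between successive zeros of \(X\).

\begin{corollary}\label{cor:rice}
Under Assumption~\ref{assu:holder} and either Assumption~\ref{assu:elliptic} or Assumption~\ref{assu:spectrum}, the measure \(\mathfrak n_u\) has a \(C^\infty\) density on \((0,T_0)\) for every \(u\in\R\).
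\end{corollary}

Assumption~\ref{assu:elliptic} involves only the lags in \((-T_0,T_0)\). It puts no restriction on low frequencies, so spectral atoms, spectral gaps and long memory are allowed. It holds with \(T_0=\infty\) for the Mat\'ern family, for \(\exp(-|t|^\beta)\) and \((1+|t|^\beta)^{-\kappa}\) with \(0<\beta<2\) and \(\kappa>0\), and for every rational spectral density. It holds with \(T_0=1\) for the triangular and spherical covariances of range one. Assumption~\ref{assu:spectrum} adds models with smooth paths, such as \(\exp(-t^2/2)\) and \((\sin t)/t\). These claims are checked in Example~\ref{exam:models}. The density can be singular at \(T_0\) (Example~\ref{exam:periodic}), and smoothness of \(r\) alone is not sufficient (Example~\ref{exam:cosine}).

We now compare Theorem~\ref{thm:main} with earlier work. For constant \(g\), stationarity makes \(F\) convex, so a density exists and the question is its regularity. For moving \(g\), the density formulas of \citet{Durbin1985} and \citet{Rychlik1987} concern locally Brownian and differentiable paths, respectively. \citet{AW2001} showed that the distribution of the maximum is \(C^k\) for a nondegenerate process with \(C^{2k}\) paths. In that approach, each further derivative of the distribution requires smoother paths. Theorem~\ref{thm:main} gives all derivatives in time without requiring any derivative of the paths. Table~\ref{tab:literature} summarizes the comparison, and Appendix~\ref{appe:literature} gives more references.

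\begin{table}[tbp]
\centering
\caption{Selected results on first-passage and maximum distributions. Each result has further regularity or nondegeneracy hypotheses.}
\label{tab:literature}
\small
\begin{tabular}{lcll}
\toprule
Results & Non-Markov & Paths & Conclusion\\
\midrule
\citet{Pauwels1987} & \(\times\) & diffusion & smooth passage density\\
\citet{Slepian1961,Shepp1971} & one model & locally Brownian & explicit formulas\\
\citet{Durbin1985} & \(\checkmark\) & locally Brownian & density formula\\
\citet{Rychlik1987} & \(\checkmark\) & differentiable & density formula\\
\citet{AW2001} & \(\checkmark\) & \(C^{2k}\) & \(C^k\) law of the maximum\\
Theorem~\ref{thm:main} & \(\checkmark\) & H\"older & \(C^\infty\) passage density\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Contributions.}
We settle the smoothness question for the two classes above. The obstacle is that the laws of \((X_{Ts})_{0\leq s\leq1}\) for different \(T\) are typically mutually singular. For the Ornstein--Uhlenbeck process, for instance, the quadratic variation determines \(T\). There is therefore no likelihood ratio to differentiate. The proof has three ingredients.
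\begin{itemize}
\item We replace the path by \(n\) slightly perturbed samples. This changes \(F\) by a negative power of \(n\).
\item After whitening, every \(T\)-derivative of the covariance of these samples has operator norm \(n^{o(1)}\). Its Hilbert--Schmidt norm may be as large as \(\sqrt n\).
\item We show that operator norms suffice for polyhedral events, at every order of differentiation. \citet{GaoZhang2026} proved logarithmic bounds of this kind for one matrix weight. Proposition~\ref{prop:polyhedron} allows any number of matrix weights.
\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:preparation} reduces the problem to a Gaussian vector. Section~\ref{sec:covariance} controls the variation of its mean and covariance, and Section~\ref{sec:polyhedron} proves the polyhedral bound. Section~\ref{sec:final} completes the proofs of the main results. The appendix contains the literature review, the examples and three supporting lemmas.

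\paragraph{Notations.}
We write \(\varphi_d\) and \(\gamma_d\) for the standard Gaussian density and measure on a Euclidean space of dimension \(d\), and omit \(d\) when it is clear. For a finitely supported measure \(\nu\), we write \(\|\nu\|_1\) for its total variation and \(\widehat\nu(\xi)=\int e^{-i\xi s}\nu(ds)\). For a function \(v\) on a compact interval \(J\), we write \(\|v\|_J\) for its supremum norm. We use the Landau--Kolmogorov inequality
\begin{align}\label{eq:LK}
\|v^{(k)}\|_J\leq C_{J,K}\left(\|v\|_J+\|v\|_J^{1-k/K}\|v^{(K)}\|_J^{k/K}\right),\qquad 1\leq k<K.
\end{align}

\section{Preprocessing}\label{sec:preparation}

\subsection{Time rescaling}

Fix \(\mathcal T=[T_1,T_2]\) with \(0<T_1<T_2<T_0\). It suffices to prove that \(F\) is smooth on \(\mathcal T\). Outside Section~\ref{sec:polyhedron}, constants may depend on \(X\), \(g\), \(\mathcal T\), the order of differentiation and the exponents in use. They never depend on \(n\), \(\nu\) or \(T\in\mathcal T\).

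Since the paths are continuous and \(I\) is open,
\[
F(T)=\PP\{X_{Ts}-g(Ts)\in I\text{ for all }s\in[0,1]\}.
\]
For a finitely supported real measure \(\nu\) on \([0,1]\), put
\[
V_T(\nu)=\operatorname{Var}\int X_{Ts}\,\nu(ds)=\int|\widehat\nu(T\xi)|^2\mu(d\xi),
\qquad
G_T(\nu)=\int g(Ts)\,\nu(ds).
\]
Note that \(V_T(\nu)\leq\|\nu\|_1^2\).

\subsection{Discretization and regularization}

Let \(\zeta_1,\zeta_2,\ldots\) be independent standard Gaussian variables, independent of \(X\). For \(n\geq2\), define
\[
Y_j=X_{Tj/n}-g(Tj/n),\qquad W_j=Y_j+\zeta_j/n,\qquad 1\leq j\leq n,
\]
and set \(F_n(T)=\PP(W\in I^n)\). Let \(M_T\) and \(\Sigma_T\) be the mean and covariance of \(W\). For \(a\in\R^n\) and \(\nu_a=\sum_ja_j\delta_{j/n}\),
\begin{align}\label{eq:forms}
a^\top\Sigma_Ta=V_T(\nu_a)+n^{-2}|a|^2,
\qquad
a^\top M_T=-G_T(\nu_a).
\end{align}

\begin{lemma}\label{lem:discretization}
Under Assumption~\ref{assu:holder}, if \(g\) is Lipschitz on \([0,T_2]\), then \(\|F-F_n\|_{\mathcal T}\leq Cn^{-\alpha/7}\).
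\end{lemma}

The proof is in Appendix~\ref{appe:preparation}.

\section{Covariance variation under time dilation}\label{sec:covariance}

\begin{proposition}\label{prop:variation}
Under the hypotheses of Theorem~\ref{thm:main}, \(V_T(\nu)\) and \(G_T(\nu)\) are smooth in \(T\in\mathcal T\). For every \(k\geq1\) and \(\theta\in(0,1)\),
\begin{align}\label{eq:variation}
|\partial_T^kV_T(\nu)|+|\partial_T^kG_T(\nu)|^2
\leq C\,V_T(\nu)^{1-\theta}\|\nu\|_1^{2\theta}.
\end{align}
\end{proposition}

\subsection{Elliptic singularity}

\begin{proof}[Proof of Proposition~\ref{prop:variation} in case (i)]
Write \(N(\nu)=\int|\widehat\nu|^2f\). Integrating \(|\xi f'|\leq C_1f\) gives
\begin{align}\label{eq:temperate}
f(\xi)\geq c(1+|\xi|)^{-C_1},
\qquad
cf(\xi)\leq f(\xi/T)\leq Cf(\xi),\quad T\in\mathcal T.
\end{align}
Choose an even function \(\chi\in C_c^\infty((-T_0/T_2,T_0/T_2))\) equal to one on \([-1,1]\). The function \(\chi(s)h(Ts)\) is smooth in \((s,T)\) and compactly supported in \(s\). Hence it equals \(\int e^{i\xi s}w_T(\xi)d\xi\), where every \(\partial_T^kw_T\) decays faster than any power of \(\xi\), uniformly on \(\mathcal T\). Therefore
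\[
V_T(\nu)=\int|\widehat\nu(\xi)|^2\left\{T^{-1}f(\xi/T)+w_T(\xi)\right\}d\xi .
\]
By Assumption~\ref{assu:elliptic} and Eq.~\eqref{eq:temperate}, every \(T\)-derivative of the expression in braces is bounded by \(Cf(\xi)\). Thus \(V_T(\nu)\) is smooth and \(|\partial_T^kV_T(\nu)|\leq CN(\nu)\).

Extend \(g\) smoothly to \((-\infty,T_0)\) and put \(q_T(s)=\chi(s)\partial_T^k\{g(Ts)\}\). Its Fourier transform also decays rapidly, uniformly on \(\mathcal T\). Fourier inversion, the Cauchy--Schwarz inequality and Eq.~\eqref{eq:temperate} give
\[
|\partial_T^kG_T(\nu)|^2\leq CN(\nu)\int|\widehat q_T|^2/f\leq CN(\nu).
\]
Finally, apply Lemma~\ref{lem:coercive} to the image of \(\nu\) under \(s\mapsto Ts\). Together with Eq.~\eqref{eq:temperate}, it gives
\[
V_T(\nu)\geq c\int|\widehat\nu(T\xi)|^2f(\xi)d\xi\geq cN(\nu).
\]
The left side of Eq.~\eqref{eq:variation} is thus at most \(CV_T(\nu)\). Since \(V_T(\nu)\leq\|\nu\|_1^2\), the claim follows.
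\end{proof}

\subsection{Regular spectrum}

\begin{proof}[Proof of Proposition~\ref{prop:variation} in case (ii)]
Here \(G_T(\nu)\) does not depend on \(T\). The variance \(V_T\) is a sum of nonnegative contributions from the components of \(\mu\), so we may treat one component at a time. By homogeneity, assume \(\|\nu\|_1=1\). Then \(|\widehat\nu|\leq1\) and \(V_T(\nu)\leq1\).

Consider a component of type (a). Assumption~\ref{assu:holder} and H\"older's inequality give an \(\varepsilon_0\in(0,1)\) with \(\int f^{1-\varepsilon_0}<\infty\). Put \(\mathcal Df=-(\xi f)'\) and \(\varepsilon=\theta\varepsilon_0\). Then \(|\mathcal D^kf|\leq C(f+f^{1-\varepsilon})\), which is integrable. For \(\xi\neq0\),
\[
T\partial_T\{T^{-1}f(\xi/T)\}=T^{-1}(\mathcal Df)(\xi/T).
\]
Integrating this identity in \(T\), applying Fubini's theorem and iterating, we obtain
\[
(T\partial_T)^kV_T(\nu)=\int|\widehat\nu(T\xi)|^2\mathcal D^kf(\xi)d\xi ,
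\]
and the right side is continuous in \(T\). Since \(f^{1-\varepsilon}=f^{1-\theta}(f^{1-\varepsilon_0})^\theta\), H\"older's inequality gives
\[
\int|\widehat\nu(T\xi)|^2f^{1-\varepsilon}(\xi)d\xi
\leq V_T(\nu)^{1-\theta}\left(\int f^{1-\varepsilon_0}\right)^\theta .
\]
This proves Eq.~\eqref{eq:variation} for type (a).

Consider a component of type (b). Put \(v(\xi)=|\widehat\nu(T\xi)|^2\) and \(A=\|v\|_J\in(0,1]\). The function \(v\) is even, and each of its derivatives is bounded by a constant. For any \(\delta\in(0,1)\), Eq.~\eqref{eq:LK} with \(K\geq k/\delta\) gives \(\|v^{(k)}\|_J\leq CA^{1-\delta}\). The case \(k=1\) shows that \(v\geq A/2\) on a subinterval of \(J\) of length at least \(cA^\delta\). Hence \(V_T(\nu)\geq cA^{1+q\delta}\), and
\[
|\partial_T^kV_T(\nu)|
=\left|\int(\xi/T)^kv^{(k)}(\xi)\mu'(d\xi)\right|
\leq CA^{1-\delta}
\leq CV_T(\nu)^{(1-\delta)/(1+q\delta)}.
\]
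The last exponent exceeds \(1-\theta\) when \(\delta\) is small.
\end{proof}

\section{Gaussian derivative bound for polyhedra}\label{sec:polyhedron}

For a polyhedron \(P\subseteq\R^d\) and integers \(k,l\geq0\), define
\[
D_{k,l}(P)=\sup\left|\int_P\prod_{i=1}^k\tr(A_i\nabla^2)\prod_{i=1}^l\langle b_i,\nabla\rangle\,\varphi_d(x)\,dx\right|.
\]
The supremum is over symmetric matrices with \(\|A_i\|_{\mathrm{op}}\leq1\) and vectors with \(|b_i|\leq1\), and all differential operators act on \(\varphi_d\). In dimension zero, \(\gamma_0\) is a unit point mass and every derivative is zero. Put
\[
\omega_\lambda(P)=\gamma_d(\lambda P)^{1/\lambda^2}\in[0,1].
\]
Lemma~\ref{lem:convex} shows that \(\omega_\lambda(P)\) is nondecreasing in \(\lambda\).

\begin{proposition}\label{prop:polyhedron}
For all \(k,l\geq0\) and \(\lambda\in(1,2]\), there is a constant \(C_{k,l,\lambda}\) with the following property. For every \(d\geq0\), every \(m\geq1\), and every intersection \(P\subseteq\R^d\) of at most \(m\) closed halfspaces,
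\[
D_{k,l}(P)\leq C_{k,l,\lambda}\,m^{k(1-1/\lambda)}\,\omega_\lambda(P)^{1/\lambda}.
\]
\end{proposition}

Only the consequence \(D_{k,l}(P)\leq C_{k,l,\varepsilon}m^\varepsilon\), for every \(\varepsilon>0\), is used later. The factor \(\omega_\lambda\) is what allows the induction to be summed over facets. As in \citet{GaoZhang2026}, we split each matrix into normal and tangential blocks on a facet and control conditional means by entropy. To iterate the argument, we also remove the thin directions of \(P\) and average over dilations.

\begin{proof}[Proof of Proposition~\ref{prop:polyhedron}]
We use induction on \(k\), simultaneously for all \(l,\lambda,d,m\). Constants in this proof depend only on \(k,l,\lambda\). We may assume that \(d\geq1\) and that \(P\) has nonempty interior.

For \(k=0\), the integrand is \(H\varphi_d\). Here \(H\) is a polynomial of degree at most \(l\) in the variables \(\langle b_i,x\rangle\), with coefficients bounded in terms of \(l\). H\"older's inequality gives \(D_{0,l}(P)\leq C\gamma(P)^{1/\lambda}\), and \(\gamma(P)=\omega_1(P)\leq\omega_\lambda(P)\).

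Now let \(k\geq1\), and set
\[
\lambda_1=\lambda^{1/5},\quad
\lambda_2=\lambda^{1/4},\quad
\vartheta=\frac1{\lambda_1\lambda_2^2}\in(1/\lambda,1),\quad
\omega=\omega_\lambda(P),\quad
L=1+\log(1/\omega).
\]
Also put \(m_*=m^{(k-1)(1-1/\lambda_1)}\). Write \(P=\bigcap_j\{x:\langle u_j,x\rangle\leq a_j\}\) irredundantly, with unit normals \(u_j\). The \(j\)th facet is \(a_ju_j+Q_j\), where \(Q_j\subseteq u_j^\perp\) is an intersection of at most \(m\) halfspaces.

\emph{Step 1: thin directions.}
Let \(\bar x\) and \(K\) be the mean and covariance of a standard Gaussian vector conditioned on \(\lambda P\). Put \(x_0=\bar x/\lambda\). Let \(\Pi\) be the orthogonal projection onto the span of the eigenvectors of \(K\) with eigenvalue at least \(1/2\). Since \(\log\{1/\gamma(\lambda P)\}\leq4L\), Lemma~\ref{lem:convex} gives
\begin{align}\label{eq:thin}
\operatorname{rank}(\mathrm{Id}-\Pi)\leq48L,
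\qquad
|x_0|^2\leq8L,
\qquad
h_j:=a_j-\langle u_j,x_0\rangle\geq\frac{|\Pi u_j|}{\lambda\sqrt2}\geq\frac{|\Pi u_j|}3.
\end{align}
Let \(\Psi=\prod_{i=2}^k\tr(A_i\nabla^2)\prod_{i=1}^l\langle b_i,\nabla\rangle\varphi_d\), and split \(A_1=A'+A''\) with \(A''=\Pi A_1\Pi\). The symmetric matrix \(A'\) has rank at most \(96L\) and norm at most \(2\). We diagonalize it and apply the induction hypothesis with \(\lambda_1\):
\begin{align}\label{eq:thin-bound}
\left|\int_P\tr(A'\nabla^2)\Psi\right|
\leq192L\,D_{k-1,l+2}(P)
\leq Cm_*L\,\omega^{1/\lambda_1}
\leq Cm_*\,\omega^{1/\lambda}.
\end{align}

\emph{Step 2: reduction to facets.}
The divergence theorem applies on \(P\) to any polynomial vector field multiplied by \(\varphi_d\), because the flux through large spheres tends to zero. Hence
\[
\int_P\tr(A''\nabla^2)\Psi=\sum_j\int_{a_ju_j+Q_j}\langle A''u_j,\nabla\rangle\Psi,
\qquad |A''u_j|\leq|\Pi u_j|.
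\]
On the \(j\)th facet, write \(\nabla=u_j\partial+\nabla_{\!*}\), where \(\partial\) is the normal derivative and \(\nabla_{\!*}\) is the tangential gradient. Each second-order factor has the form
\[
\tr(A\nabla^2)=\tr(A_*\nabla_{\!*}^2)+2\langle b_*,\nabla_{\!*}\rangle\partial+c_*\partial^2,
\qquad \|A_*\|_{\mathrm{op}},\ |b_*|,\ |c_*|\leq1.
\]
First-order factors split in the same way. Expand the product and use \(\varphi_d=\varphi_1\otimes\varphi_{d-1}\). The \(j\)th facet integral is then bounded in absolute value by
\[
C|\Pi u_j|(1+|a_j|)^{2k+l}\varphi_1(a_j)\max_{k'\leq k-1,\ l'\leq k+l}D_{k',l'}(Q_j).
\]
By the induction hypothesis with \(\lambda_1>1\), this is at most
\[
Cm_*|\Pi u_j|\left\{e^{-a_j^2/2}\,\omega_{\lambda_1}(Q_j)\right\}^{1/\lambda_1}.
\]
Let \(\sigma_j(\rho)=\varphi_1(\rho a_j)\gamma_{d-1}(\rho Q_j)\) be the Gaussian surface mass of the \(j\)th facet of \(\rho P\). For \(\rho\in[\lambda_1,\lambda_2]\), the monotonicity in Lemma~\ref{lem:convex} gives
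\[
e^{-a_j^2/2}\,\omega_{\lambda_1}(Q_j)
\leq\{\sqrt{2\pi}\,\sigma_j(\rho)\}^{1/\rho^2}
\leq\{\sqrt{2\pi}\,\sigma_j(\rho)\}^{1/\lambda_2^2}.
\]
The second inequality uses \(\sqrt{2\pi}\,\sigma_j(\rho)\leq1\). By H\"older's inequality and Eq.~\eqref{eq:thin}, for every such \(\rho\),
\begin{align}\label{eq:facet-bound}
\left|\int_P\tr(A''\nabla^2)\Psi\right|
\leq Cm_*\sum_j|\Pi u_j|\,\sigma_j(\rho)^\vartheta
\leq Cm_*m^{1-\vartheta}\Big\{\sum_jh_j\sigma_j(\rho)\Big\}^\vartheta .
\end{align}

\emph{Step 3: averaging over dilations.}
Put \(p(\rho)=\gamma(\rho P)\), so that \(\rho p'(\rho)=\int_{\rho P}(d-|x|^2)\varphi_d\). The divergence theorem on \(\rho P\), applied to \((x-\rho x_0)\varphi_d(x)\), gives
\begin{align}\label{eq:dilation}
\sum_jh_j\sigma_j(\rho)=p'(\rho)+\int_{\rho P}\langle x_0,x\rangle\varphi_d(x)dx.
\end{align}
For \(1\leq\rho\leq\lambda\), we have \(p(\rho)\leq\omega_\rho(P)\leq\omega\). By Lemma~\ref{lem:convex}, the last integral is at most
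\[
|x_0|\,p(\rho)\sqrt{2\log\{1/p(\rho)\}}\leq CL\omega,
\]
because \(y\sqrt{1+\log(1/y)}\) is increasing on \((0,1]\). Integrating Eq.~\eqref{eq:dilation} over \([\lambda_1,\lambda_2]\) shows that \(\sum_jh_j\sigma_j(\rho)\leq CL\omega\) for some \(\rho\) in that interval.

Use this \(\rho\) in Eq.~\eqref{eq:facet-bound}. Since \(\vartheta>1/\lambda\), we have \((L\omega)^\vartheta\leq C\omega^{1/\lambda}\) and \(m_*m^{1-\vartheta}\leq m^{k(1-1/\lambda)}\). Adding Eq.~\eqref{eq:thin-bound} completes the induction.
\end{proof}

\section{Final parameter selection}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Eq.~\eqref{eq:forms}, Proposition~\ref{prop:variation} and polarization, \(M_T\) and \(\Sigma_T\) are smooth in \(T\). Moreover,
\[
V_T(\nu_a)\leq a^\top\Sigma_Ta,
\qquad
\|\nu_a\|_1^2\leq n|a|^2\leq n^3a^\top\Sigma_Ta.
\]
Proposition~\ref{prop:variation} therefore gives, for all \(i\geq1\) and \(\theta\in(0,1)\),
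\begin{align}\label{eq:whitened}
\left\|\Sigma_T^{-1/2}(\partial_T^i\Sigma_T)\Sigma_T^{-1/2}\right\|_{\mathrm{op}}
+\left|\Sigma_T^{-1/2}\partial_T^iM_T\right|^2
\leq Cn^{3\theta}.
\end{align}
The density \(p_T\) of \(W\) satisfies
\[
\partial_Tp_T=\left\{\tfrac12\tr\big((\partial_T\Sigma_T)\nabla^2\big)-\langle\partial_TM_T,\nabla\rangle\right\}p_T.
\]
Iterating this identity writes \(\partial_T^Kp_T\) as a linear combination whose length and coefficients depend only on \(K\). Each term applies to \(p_T\) a product of at most \(K\) operators of the form \(\tr((\partial_T^i\Sigma_T)\nabla^2)\) or \(\langle\partial_T^iM_T,\nabla\rangle\), with \(1\leq i\leq K\).

Integrate over \(I^n\) and substitute \(x=M_T+\Sigma_T^{1/2}y\). Up to a null set, the domain becomes an intersection of at most \(2n\) halfspaces. The coefficients of the operators become the matrices and vectors in Eq.~\eqref{eq:whitened}. Proposition~\ref{prop:polyhedron} now yields
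\[
\|F_n^{(K)}\|_{\mathcal T}\leq Cn^{3K\theta+K(1-1/\lambda)}.
\]
Fix \(k\geq1\) and take \(K=2k\). Choose \(\theta\) and \(\lambda-1\) so small that the exponent is at most \(\alpha/14\). For \(\Delta_j=F_{2^{j+1}}-F_{2^j}\), this bound and Lemma~\ref{lem:discretization} give
\[
\|\Delta_j\|_{\mathcal T}\leq C2^{-\alpha j/7},
\qquad
\|\Delta_j^{(2k)}\|_{\mathcal T}\leq C2^{\alpha j/14}.
\]
By Eq.~\eqref{eq:LK}, \(\|\Delta_j^{(k)}\|_{\mathcal T}\leq C2^{-\alpha j/28}\). Thus the series \(F=F_2+\sum_{j\geq1}\Delta_j\) converges uniformly on \(\mathcal T\) together with all its termwise derivatives. Since \(\mathcal T\) was arbitrary, \(F\in C^\infty((0,T_0))\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rice}]
Take \(g=0\) and \(I=(-\infty,u)\). Almost surely, no component of \(\{t:X_t<u\}\) is a half-line. Otherwise the endpoint of such a component would have a nonzero, finite, translation-invariant law. A bounded component of length \(\ell\) contains \([t,t+T]\) for a set of \(t\) of measure \((\ell-T)_+\). Stationarity and Campbell's formula give
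\[
F(T)=\PP\{X_t<u\text{ for all }t\in\R\}+\int(\ell-T)_+\,\mathfrak n_u(d\ell).
\]
Hence \(\mathfrak n_u=F''\) as distributions on \((0,\infty)\), and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Discussion}\label{sec:discussion}

Our conditions are sufficient, and we do not characterize all covariances with a smooth passage density. Two further questions remain. The first is to locate the singularities beyond \(T_0\). For the triangular covariance, the formulas of \citet{Shepp1971} change at every integer, which suggests that singular lags generate singularities at their sums. The second is whether analytic covariance data and boundaries give analytic densities. Our argument does not track the growth of the constants in the order of differentiation, so it does not address this.

\appendix

\section{Literature}\label{appe:literature}

\citet{Rice1945} raised the problem of the distribution of the interval between zeros, and \citet{LH1962} studied it through series expansions. \citet{Slepian1962} developed the one-sided barrier problem and its connection with that distribution. \citet{LPR2020} describe the exact representations and their numerical evaluation. The regularity question treated here is implicit in this literature rather than a named conjecture. For fractional noise, \citet{DN2008} and \citet{RT2016} obtain estimates on Laplace transforms of hitting times.

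Regularity in the level has been studied more than regularity in time. \citet{Tsirelson1975} described the density of a general Gaussian supremum. \citet{FN1995} and \citet{LN2003} used Malliavin calculus to prove its smoothness for the Brownian sheet and for fractional Brownian motion. For a self-similar process and a constant boundary, scaling turns level regularity into time regularity. Stationary processes have no such scaling.

Methodologically, Proposition~\ref{prop:polyhedron} belongs to the line of dimension-free estimates that begins with \citet{Nazarov2003}. The convex-partition and matrix-weighted surface bounds of \citet{GaoZhang2026} imply
\[
D_{1,0}(P)\leq C\log(2m),\qquad D_{1,1}(P)\leq C\{\log(2m)\}^{3/2},
\]
which is sharper than our bound at those two orders. Related estimates underlie the central limit theorems of \citet{CCKK2026} and \citet{LM2026}. The final step of our proof balances an approximation error against growing derivatives, a principle used systematically by \citet{BC2017}.

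\section{Examples}\label{appe:examples}

\begin{example}[Standard covariance models]\label{exam:models}
Suppose that, outside a compact set, \(\mu\) has a positive smooth density satisfying the derivative bounds in Assumption~\ref{assu:elliptic}. Extend this density to a positive, even, smooth function \(f\). Then \(h\) is the Fourier transform of a compactly supported signed measure, so Assumption~\ref{assu:elliptic} holds with \(T_0=\infty\). This covers Mat\'ern and rational spectral densities.

Next, suppose that \(r\) is smooth on \((0,T_0)\) and that \(r(t)=A(t^2,|t|^\beta)\) near zero. Here \(A\) is smooth, \(\partial_2A(0,0)\neq0\), and \(\beta>0\) is not an even integer. Let \(\chi\) be an even cutoff with small support that equals one near zero. As \(|\xi|\to\infty\), the Fourier transform of \(\chi(t)|t|^b\) equals
\[
-2\Gamma(1+b)\sin(\pi b/2)|\xi|^{-1-b}
\]
up to an error that decays rapidly with all derivatives. Taylor expansion of \(A\) therefore gives an asymptotic expansion of \(\widehat{\chi r}\) that can be differentiated termwise. Its leading term is \(c|\xi|^{-1-\beta}\) with \(c\neq0\).

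A smooth, even, positive definite cutoff with value one at zero gives the same leading term and a nonnegative transform. Hence \(c>0\). Assumption~\ref{assu:elliptic} holds with \(f=\widehat{\chi r}/(2\pi)\), modified on a compact set. This covers the powered exponential, generalized Cauchy, triangular and spherical models.

The covariance \(\exp(-t^2/2)\) has a spectral measure of type (a) in Assumption~\ref{assu:spectrum}, and \((\sin t)/t\) has one of type (b). All these covariances are H\"older continuous, so Assumption~\ref{assu:holder} holds.
\end{example}

\begin{example}[Singularity at \(T_0\)]\label{exam:periodic}
Let \(B\) be a Brownian bridge on \([0,1]\), extended periodically, and let \(Z\) be an independent standard Gaussian variable. The process \(X_t=B_t-\int_0^1B+Z\) is stationary, with covariance \(13/12-|t|/2+t^2/2\) for \(|t|\leq1\); see \citet{Watson1961}. After normalization, Example~\ref{exam:models} gives Assumption~\ref{assu:elliptic} with \(T_0=1\). For \(g=0\) and \(I=(-\infty,0)\),
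\[
F(T)=\E\,\Phi\Big(\int_0^1B-\max_{[0,T]}B\Big),
\]
where \(\Phi\) is the standard Gaussian distribution function. Thus \(F\) is constant on \([1,\infty)\).

For small \(\delta>0\), consider the event
\[
E=\Big\{\max_{[0,1-\delta]}B\leq\sqrt\delta,\ B_{1-\delta/2}\geq2\sqrt\delta\Big\}.
\]
The value \(y=B_{1-\delta}\) lies in \([-\sqrt\delta,0]\) with probability at least a constant. Given such a \(y\), the two conditions in \(E\) are independent. The first has probability
\[
1-\exp\{-2\sqrt\delta(\sqrt\delta-y)/(1-\delta)\}\geq\delta,
\]
and the second has probability at least a constant. Hence \(\PP(E)\geq c\delta\). With \(R^2=\log(1/\delta)\), we also have \(\PP(\max|B|>R)\leq2\delta^2\). Consequently,
\[
F(1-\delta)-F(1)\geq\sqrt\delta\,\varphi_1(2R)\,(c\delta-2\delta^2)\geq c'\delta^{7/2}.
\]
So \(F\) is not \(C^4\) on any neighborhood of \(T_0=1\).
\end{example}

\begin{example}[Counterexample without Assumptions~\ref{assu:elliptic} and~\ref{assu:spectrum}]\label{exam:cosine}
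Let \(X_t=Z_1\cos t+Z_2\sin t\), with independent standard Gaussian coefficients. The covariance \(\cos t\) is entire. For \(g=0\) and \(I=(-\infty,0)\), the uniform distribution of the phase gives \(F(T)=(\pi-T)_+/(2\pi)\). The passage density is discontinuous at \(\pi\).
\end{example}

\section{Supporting results for Section~\ref{sec:preparation}}\label{appe:preparation}

We use Nazarov's inequality in the form proved by \citet{CCK2017}. If \(U\in\R^p\) is Gaussian and every coordinate has variance one, then for all \(y\in\R^p\) and \(\eta>0\),
\begin{align}\label{eq:nazarov}
\PP(U_j\leq y_j+\eta\text{ for all }j)-\PP(U_j\leq y_j\text{ for all }j)\leq\eta(\sqrt{2\log p}+2).
\end{align}

\begin{proof}[Proof of Lemma~\ref{lem:discretization}]
Assumption~\ref{assu:holder} gives \(\E(X_t-X_s)^2\leq C|t-s|^\alpha\). By Kolmogorov's continuity theorem, the \(\alpha/3\)-H\"older seminorm of \(X\) on \([0,T_2]\) has finite expectation. Therefore
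\[
R_n=\frac1n\max_{j\leq n}|\zeta_j|
+\sup_{\substack{s,t\in[0,T_2]\\|s-t|\leq T_2/n}}|(X_t-g(t))-(X_s-g(s))|
\]
satisfies \(\E R_n\leq Cn^{-\alpha/3}\).

Put \(\eta=n^{-\alpha/6}\). Let \(I_+\) and \(I_-\) be the open intervals obtained by moving each finite endpoint of \(I\) outward and inward by \(\eta\), respectively. On \(\{R_n\leq\eta\}\), each of the events \(\{\tau>T\}\) and \(\{W\in I^n\}\) contains \(\{Y\in I_-^n\}\) and is contained in \(\{Y\in I_+^n\}\). Apply Eq.~\eqref{eq:nazarov} to those coordinates of \((Y,-Y)\) that correspond to finite endpoints. With Markov's inequality, this gives
\[
|F(T)-F_n(T)|\leq\PP(R_n>\eta)+C\eta\sqrt{\log(2n)}\leq Cn^{-\alpha/7}.\qedhere
\]
\end{proof}

\section{Supporting results for Section~\ref{sec:covariance}}\label{appe:covariance}

The next lemma follows the usual compactness--uniqueness scheme. Translation invariance supplies the uniqueness step.

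\begin{lemma}\label{lem:coercive}
Under Assumption~\ref{assu:elliptic}, for every \(T_2<T_0\) there is \(c>0\) such that
\[
\int|\widehat\nu|^2d\mu\geq c\int|\widehat\nu|^2f
\]
for all finitely supported measures \(\nu\) on \([0,T_2]\).
\end{lemma}

\begin{proof}
Fix \(T_3\in(T_2,T_0)\), and write \(\|\Psi\|_f^2=\int|\Psi|^2f\). Multiplying \(h\) by an even cutoff produces a real Schwartz function \(w\) such that
\begin{align}\label{eq:fredholm}
\int|\widehat\nu|^2d\mu=\|\widehat\nu\|_f^2+\int|\widehat\nu|^2w
\end{align}
for every finitely supported complex measure \(\nu\) on \([0,T_3]\).

Let \(\mathcal H\) consist of the Fourier transforms \(\Psi\) of distributions supported in \([0,T_3]\) that satisfy \(\|\Psi\|_f<\infty\). If \(\chi\in C_c^\infty\) equals one near \([0,T_3]\), then \(\Psi=(2\pi)^{-1}\Psi*\widehat\chi\). The Cauchy--Schwarz inequality and Eq.~\eqref{eq:temperate} give
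\[
|\Psi(\xi)|+|\Psi'(\xi)|\leq C(1+|\xi|)^{C_1/2}\|\Psi\|_f.
\]
By the Arzel\`a--Ascoli theorem and dominated convergence, every bounded sequence in \(\mathcal H\) has a subsequence that converges locally uniformly and in \(L^2(|w|)\). The limit belongs to \(\mathcal H\), by Fatou's lemma and convergence as tempered distributions.

Suppose that the lemma fails. Then there are measures \(\nu_i\) on \([0,T_2]\) with \(\|\widehat\nu_i\|_f=1\) and \(\int|\widehat\nu_i|^2d\mu\to0\). Pass to a subsequence with \(\widehat\nu_i\to\Psi_0\) in the preceding sense. Eq.~\eqref{eq:fredholm} gives \(\int|\Psi_0|^2w=-1\), so \(\Psi_0\neq0\).

Let \(p\) be a finite linear combination of the functions \(e^{-ia\xi}\), \(0\leq a\leq T_3-T_2\). Then \(p\widehat\nu_i\) is the transform of a finitely supported measure on \([0,T_3]\). Since \(p\) is bounded, \(\int|p\widehat\nu_i|^2d\mu\to0\). Eq.~\eqref{eq:fredholm} and Fatou's lemma imply
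\begin{align}\label{eq:compact}
\|p\Psi_0\|_f^2\leq\int|p\Psi_0|^2|w|.
\end{align}
The functions \(p\Psi_0\) form an infinite-dimensional subspace of \(\mathcal H\), because \(\Psi_0\) is nonzero on some interval. Take a sequence in this subspace that is orthonormal for \(\|\cdot\|_f\). It has a subsequence that is Cauchy in \(L^2(|w|)\). By Eq.~\eqref{eq:compact}, that subsequence is also Cauchy for \(\|\cdot\|_f\), a contradiction.
\end{proof}

\section{Supporting results for Section~\ref{sec:polyhedron}}\label{appe:polyhedron}

The following facts are elementary, and we claim no novelty for them.

\begin{lemma}\label{lem:convex}
Let \(P\subseteq\R^d\) be closed and convex, with \(p=\gamma_d(P)>0\). Let \(\bar x\) and \(K\) be the mean and covariance of \(\gamma_d\) conditioned on \(P\).
\begin{enumerate}[label=(\roman*)]
\item We have \(|\bar x|^2\leq2\log(1/p)\), and at most \(12\log(1/p)\) eigenvalues of \(K\) are smaller than \(1/2\).
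\item If \(\langle u,x\rangle\leq a\) on \(P\), then \(a-\langle u,\bar x\rangle\geq(u^\top Ku)^{1/2}\).
\item The function \(\lambda\mapsto\gamma_d(\lambda P)^{1/\lambda^2}\) is nondecreasing on \((0,\infty)\).
\end{enumerate}
\end{lemma}

\begin{proof}
The conditioned law has relative entropy \(\log(1/p)\) with respect to \(\gamma_d\). Among laws with a given covariance, the Gaussian law maximizes differential entropy. Hence the eigenvalues \(\kappa_i\) of \(K\) satisfy
\[
2\log(1/p)\geq|\bar x|^2+\sum_i(\kappa_i-1-\log\kappa_i).
\]
Every summand is nonnegative, and it exceeds \(\log2-1/2>1/6\) when \(\kappa_i<1/2\). This proves (i).

For (ii), assume \(u\neq0\). Under the conditioned law, \(S=a-\langle u,x\rangle\) is nonnegative and has a log-concave density by Pr\'ekopa's theorem. Every such variable satisfies \(\E S^2\leq2(\E S)^2\); see \citet{KPB1961}. Thus its standard deviation is at most its mean.

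For (iii), let \(\lambda\geq1\) and \(v=(\lambda-1)\bar x\). Since \(\bar x\in P\), convexity gives \(P+v\subseteq\lambda P\). By Jensen's inequality and (i),
\[
\gamma_d(\lambda P)
\geq\int_Pe^{-\langle v,x\rangle-|v|^2/2}\,\gamma_d(dx)
\geq p\,e^{-(\lambda^2-1)|\bar x|^2/2}
\geq p^{\lambda^2}.
\]
Applying this inequality to each dilate of \(P\) proves (iii).
\end{proof}

\end{document}
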